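# $L^2$-models for minimal representations by stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a large class of non-Hermitian simple Lie groups with a Heisenberg parabolic subgroup, Frahm realized the minimal representation on a space $L^2(\mathbb R^\times\times\Lambda)$, with the Lie algebra acting by differential operators. We give a short proof of this theorem which is uniform outside type $A$. Integrability is reduced to the statement that a Fourier transform preserves a matching condition along a hyperplane. By stationary phase, this depends only on the sign of the Hessian determinant of a cubic form. The lowest $K$-type is found afterwards, without solving differential equations. The proof also describes the smooth vectors and covers $F_{4(4)}$.

## Introduction

The minimal representations of a simple Lie group are the irreducible unitary representations attached to the minimal nilpotent coadjoint orbit. On the level of the Lie algebra, Joseph [Jos76] gave a uniform construction, which extends the Schrödinger representation of a Heisenberg subalgebra. The difficulty is to pass to the group. This step cannot be formal: the covering groups of $\mathrm{SO}_0(p,q)$ have no minimal representation if $p,q\geq4$ and $p+q$ is odd [Vog81].

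Several ways to reach the group are known. Kazhdan–Savin [KS90], for split simply laced groups, and Savin [Sav93], for $G_2$, prescribe the action of a parabolic subgroup and of one Weyl group element and then verify the group relations. Torasso [Tor97] treats rank at least three. He constructs representations of the maximal parabolic subgroups by the orbit method and amalgamates them. The constructions in [BK94, GW96, Vog81] use other models. Frahm [Fra20, Theorem E] obtained the $L^2$-models considered here. For each family of groups he solves a system of partial differential equations for the lowest $K$-type, and then integrates the $(\mathfrak g,K)$-module it generates.

We use the two operators of Kazhdan–Savin, a Fourier transform $\mathcal F$ and a twisted quarter turn $\mathcal R$, but we verify no relation between them. It is enough that they preserve a common domain, and this follows from one application of stationary phase.

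Several ingredients are borrowed. The behaviour of smooth vectors at $\lambda=0$ and its relation to a Lagrangian cone were studied by Kazhdan–Polishchuk [KP04], mainly over $p$-adic fields. Etingof–Kazhdan–Polishchuk [EKP02] used stationary phase to obtain necessary conditions for Fourier identities, and studied the Legendre transform of the phase $n(x)/a$ that appears below. The passage from an invariant domain to a group representation is a standard argument [FSSS72, JM84, Mer11]. The ladder structure of the $K$-types is known from [Vog81, BK94, GS05, Tam19]. We include proofs of what we need from these works. Our contribution is the reduction of integrability to the sign of a Hessian, in Sections 4.2 and 4.3.

## 1. Statement of the results

Let $\mathfrak g$ be a Lie algebra from the table below, $\widetilde G$ the corresponding simply connected group and $K$ a maximal compact subgroup. We denote by $\mathcal H^j(\mathbb R^q)$ the harmonic polynomials of degree $j$. The algebra $\mathfrak{so}(3,3)$ appears as $\mathfrak{sl}(4,\mathbb R)$ with $r=0$.

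| $\mathfrak g$ | $W$ |
|---|---|
| $\mathfrak e_{6(6)},\mathfrak e_{7(7)},\mathfrak e_{8(8)}$ | $\mathbb C$ |
| $\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$ | $S^j(\mathbb C^2)\boxtimes\mathbb C$ with $j=1,2,4,8$ |
| $\mathfrak g_{2(2)}$ | $\mathbb C\boxtimes S^2(\mathbb C^2)$ |
| $\mathfrak{so}(p,q)$, $p\geq q\geq4$, $p+q$ even | $\mathbb C\boxtimes\mathcal H^{(p-q)/2}(\mathbb R^q)$ |
| $\mathfrak{so}(p,3)$, $p\geq4$ | $\mathbb C\boxtimes S^{p-3}(\mathbb C^2)$ |
| $\mathfrak{sl}(m,\mathbb R)$, $m\geq3$, $r\in i\mathbb R$ | $\mathbb C$ or $\mathbb C^m$ |
| $\mathfrak{sl}(3,\mathbb R)$, $r=0$ | $\mathbb C^2$ |

### 1.1. The Lie algebra action

An $\mathfrak{sl}_2$-triple $(E,H,F)$ for the highest root gives a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$. Here $\mathfrak g_{-2}=\mathbb RF$ and $\mathfrak g_0=\mathfrak m\oplus\mathbb RH$, where $\mathfrak m$ centralizes the triple. The space $V=\mathfrak g_{-1}$ has a symplectic form given by $[v,w]=\omega(v,w)F$. We use a Lagrangian decomposition $V=\Lambda\oplus\Lambda^*$, specified below, and put
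$$N=\dim\Lambda,\qquad \Omega=\mathbb R^\times\times\Lambda,\qquad \overline{\mathfrak n}=V\oplus\mathbb RF.$$
Let $\mathcal A$ be the algebra of differential operators in $(\lambda,y)\in\Omega$ with coefficients in $\mathbb C[\lambda^{\pm1},y]$. For $v\in\Lambda$ and $w\in\Lambda^*$ put
$$\rho(F)=i\lambda,\quad \rho(v)=-\lambda\partial_v,\quad \rho(w)=-i\omega(y,w),\quad \rho(H)=-\partial_y-2\lambda\partial_\lambda-\tfrac{N+2}2, \tag{1.1}$$
where $\partial_y$ is the Euler operator on $\Lambda$.

Outside type $A$, these formulas extend uniquely to a homomorphism $\rho:\mathfrak g\to\mathcal A$ (Proposition 3.1). It is therefore the representation $d\pi_{\min}$ of [Fra20]. For $\mathfrak{sl}(m,\mathbb R)$ there is a family of extensions $\rho=\rho_r$, described in Section 6.

### 1.2. The minimal representation

**Theorem A.** *For each entry of the table there is an irreducible unitary representation $\pi$ of $\widetilde G$ on $L^2(\mathbb R^\times\times\Lambda)$ with the following properties.*

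1. *The Lie algebra acts on the $K$-finite vectors by the differential operators $\rho$.*
2. *The lowest $K$-type is $W$. The space $\overline W=\rho(U(\mathfrak g_{\mathbb C}))W$ is the irreducible $(\mathfrak g,K)$-module of all $K$-finite vectors.*
3. *The annihilator of $\overline W$ is completely prime, and its associated variety is the closure of the minimal nilpotent orbit. Outside type $A$ it is the Joseph ideal.*

This is [Fra20, Theorem E], together with the case $\mathfrak f_{4(4)}$, which is left open there. The proof uses no result of [Fra20]. We do not rederive the principal series embedding or the closed formulas for $W$ given in that paper. We do check, in Sections 5.2 and 6, that those formulas describe our space $W$.

Apart from standard structure theory and Harish-Chandra's basic theorems, we quote one algebraic result. Outside type $A$, the Joseph ideal is the only completely prime ideal of $U(\mathfrak g_{\mathbb C})$ whose associated variety is the closure of the minimal orbit [GS04, Theorem 3.1], and it is a maximal ideal [Jos76]. This is not used in the construction of $\pi$.

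### 1.3. Smooth vectors and a Weyl group element

Outside type $A$ we have $\Lambda=\mathbb RA\oplus\mathcal J$, where $\mathcal J$ carries a cubic form $n$. Write $y=aA+x$ and put
$$\varphi(y)=\frac{n(x)}a,\qquad \varepsilon(t)=\begin{cases}i&\text{if $t<0$ and $N$ is odd,}\\1&\text{otherwise.}\end{cases}$$
The *matching condition* on a smooth function $f$ on $\Omega$ is:
$$\varepsilon(a\lambda)^{-1}e^{i\varphi(y)/\lambda}f(\lambda,y)\ \text{ extends smoothly to }\ \mathbb R\times\{a\neq0\}. \tag{$*$}$$

**Theorem B.** *Outside type $A$, the smooth vectors of $\pi$ are the functions $f\in C^\infty(\Omega)$ which satisfy $(*)$ and $\rho(U(\mathfrak g_{\mathbb C}))f\subseteq L^2(\Omega)$. The Weyl group element $w_1$ of Section 2.1 acts by*
$$\mathcal Rf(\lambda,a,x)=\varepsilon(a\lambda)\,e^{-i\frac{n(x)}{\lambda a}}f\big(\sqrt2a,-\tfrac\lambda{\sqrt2},x\big).$$

The last formula is that of [Fra20, Theorem F].

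## 2. Structure theory

In Sections 2–5 we assume that $\mathfrak g$ is not of type $A$. We first recall the bigrading and the cubic form, and then study the phase function $\varphi$.

### 2.1. The bigrading

Fix a Cartan involution $\theta$, with $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and a positive system of restricted roots. Exactly one simple root $\beta$ is not orthogonal to the highest root. Both roots are long and have multiplicity one. The algebra $\mathfrak m$ is semisimple and acts irreducibly on $\mathfrak g_{\pm1}$.

Normalize $F=-\theta E$, and let $H_\beta$ be the coroot of $\beta$. Choose a root vector $A$ for $-\beta$ such that $\overline B=-\theta A$ satisfies $[\overline B,A]=2H_\beta$. Then $B=[\overline B,F]$ satisfies $\omega(A,B)=2$.

The element $Z=H-2H_\beta\in\mathfrak m$ has the eigenspace decompositions
$$V=\mathbb RA\oplus\mathcal J\oplus\mathcal J^*\oplus\mathbb RB,\qquad \mathfrak m=\mathfrak m_+\oplus\mathfrak m_0\oplus\mathfrak m_-,$$
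with eigenvalues $3,1,-1,-3$ and $2,0,-2$. We put
$$\Lambda=\mathbb RA\oplus\mathcal J,\qquad \Lambda^*=\mathcal J^*\oplus\mathbb RB,\qquad d=\dim\mathcal J=N-1.$$

We need two automorphisms. The first is $\tau=\operatorname{Ad}(w_1)$, where
$$w_1=\exp\big(\tfrac\pi{2\sqrt2}(A-\overline B)\big)$$
represents the reflection in $\beta$. It satisfies $\tau A=-\overline B$ and $\tau\mathcal J=\mathfrak m_-$.

For the second, let $M_0\subseteq\operatorname{Int}(\mathfrak g)$ be the connected group with Lie algebra $\mathfrak m$, and let $\sigma\in M_0$ represent the longest element of its restricted Weyl group. It exchanges the highest and lowest weights of $V$. These are the weights of $A$ and $B$, and they are dual to opposite multiples of $Z$. Hence $\sigma Z=-Z$, so $\sigma$ exchanges $\mathbb RA$ with $\mathbb RB$, $\mathcal J$ with $\mathcal J^*$, and $\mathfrak m_+$ with $\mathfrak m_-$.

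The vector $\overline B$ is a lowest weight vector of $\mathfrak g_1$, so $\mathfrak g_1=U(\mathfrak m_+)\overline B$. As $\mathfrak g_{\pm1}$ generate $\mathfrak g$, it follows that
$$\mathfrak g\text{ is generated by }V,\ \mathfrak m_+\text{ and }\overline B. \tag{2.1}$$

### 2.2. The cubic form

By $\mathfrak{sl}_2$-theory for $\beta$, each $x\in\mathcal J$ equals $T_xA$ for a unique $T_x\in\mathfrak m_-$. Since $\mathfrak m_-$ is abelian, $\omega(T_uv,x)$ is symmetric in $u,v,x\in\mathcal J$. Define
$$n(x)=-\tfrac16\,\omega(T_xx,x).$$
By Freudenthal's classical description of $V$ (see e.g. [GW96, Rum97]), this is the norm of a cubic Jordan algebra. In suitable coordinates:

- $n(x)=x^3$ for $\mathfrak g_{2(2)}$;
- $n(x)=x_0Q(x')$ for $\mathfrak{so}(p,q)$, where $Q$ is a quadratic form of signature $(p-3,q-3)$;
- in the other cases, $n$ is the determinant of Hermitian $3\times3$ matrices over a composition algebra, and $d\in\{6,9,15,27\}$.

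The next lemma is the only step in the construction of $\pi$ which distinguishes cases.

**Lemma 2.1.** *On $\{n\neq0\}$, the function $n^d\det n''$ is nowhere zero and has constant sign.*

*Proof.* For $n=x^3$ it equals $6x^4$. For $n=x_0Q$ we have $\det n''=c\,x_0^{d-2}Q$ with $c\neq0$, which gives $c\,x_0^{2d-2}Q^{p+q-4}$. Here either $p+q$ is even or $Q$ is definite.

In the remaining cases $n$ is irreducible, and its gradient, the adjugate, satisfies $(x^\#)^\#=n(x)x$. Taking Jacobians shows that $\det n''$ divides $4n^d$. By degree, $\det n''=c\,n^{d/3}$ with $c\neq0$. This gives $c\,n^{4d/3}$, an even power. ∎

### 2.3. The phase function

For $a\neq0$ define $\nabla\varphi(y)\in\Lambda^*$ by $\omega(v,\nabla\varphi(y))=\partial_v\varphi(y)$ for all $v\in\Lambda$.

**Lemma 2.2.** *Let $y=aA+x$ and $z=bA+u$ be points of $\Lambda$ with $ab\neq0$. Suppose that $z$ is a critical point of*
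$$\Phi_y(z)=\varphi(z)+\omega(y,\sigma z).$$
*Then $z$ is non-degenerate, and*
$$\Phi_y(z)=\varphi(y),\qquad \operatorname{sgn}\det\Phi_y''(z)=\eta\operatorname{sgn}(ab)^N,$$
*where $\eta=\pm1$ is independent of $y$ and $z$.*

*Proof.* We have $\omega(v,T_xx)=2\partial_vn(x)$ for $v\in\mathcal J$, and $\omega(A,T_x^2x)=-6n(x)$. Therefore
$$a\exp(T_{x/a})A=y+\tfrac1{2a}T_xx+\tfrac1{6a^2}T_x^2x=y+\nabla\varphi(y).$$
So the graph of $\nabla\varphi$ lies in the cone $\mathbb R\cdot M_0A$.

Conversely, every point $y+w\in\Lambda\oplus\Lambda^*$ of this cone satisfies the polynomial equation $a^2w=a^2\nabla\varphi(y)$. For points of $\mathbb R\,gA$ with $g\in M_0$ near $1$, this holds because $g$ is a product of some $\exp(T_v)$ and an element preserving $\mathbb RA$. It then holds for all $g\in M_0$ by analyticity.

Now $z$ is critical if and only if $\nabla\varphi(z)=\sigma^{-1}y$. In that case $y+\sigma z=\sigma(z+\nabla\varphi(z))$ lies in the cone, so $\nabla\varphi(y)=\sigma z$. As $\varphi$ is homogeneous of degree two, Euler's identity gives
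$$2\varphi(y)=\omega(y,\sigma z),\qquad 2\varphi(z)=\omega(z,\sigma^{-1}y)=-\omega(y,\sigma z).$$
Hence $\Phi_y(z)=\varphi(y)$.

The $A$-component of $y=\sigma\nabla\varphi(z)$ shows that $a$ is a fixed non-zero multiple of $n(u)/b^2$. In particular $n(u)\neq0$. A Schur complement, together with $n''(u)u=2n'(u)$ and $n'(u)u=3n(u)$, gives
$$\det\Phi_y''(z)=\det\varphi''(z)=\tfrac12\,b^{-d-3}\,n(u)\det n''(u).$$
By Lemma 2.1 this is non-zero, and its sign is a constant times $\operatorname{sgn}(b\,n(u))^N$. ∎

## 3. The Lie algebra action

This section gives a short derivation of Joseph's realization [Jos76]. We use two immediate consequences of (1.1):

- The algebra $\mathcal A$ is generated by $\lambda^{-1}$, $\rho(H)$ and $\rho(\overline{\mathfrak n})$.
- The commutant of $\rho(\overline{\mathfrak n})$ in $\mathcal A$ is $\mathbb C[\lambda^{\pm1}]$. Only the scalars commute with $\rho(H)$ as well.

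**Proposition 3.1.** *The formulas (1.1) extend uniquely to a homomorphism $\rho:\mathfrak g\to\mathcal A$. If $(v_j)$ and $(\widehat v_j)$ are bases of $V$ with $\omega(v_j,\widehat v_k)=\delta_{jk}$, then*
$$2\rho(F)\rho(T)=\sum_j\rho(v_j)\rho([T,\widehat v_j])\qquad(T\in\mathfrak m), \tag{3.1}$$
$$\rho(\overline B)=-2a\partial_\lambda+2i\lambda^{-2}n(x). \tag{3.2}$$

*Proof.* *Uniqueness.* Two extensions differ on $\mathfrak m$ by scalars, hence by a character, which is zero. They then differ on $\mathfrak g_1$ by elements of $\mathbb C[\lambda^{\pm1}]$ of $H$-weight one, and these are zero too.

*Existence.* Formula (3.1) defines the infinitesimal metaplectic representation, so it extends $\rho$ to $\mathfrak g_0\oplus\overline{\mathfrak n}$. In particular,
$$\rho(T)=-\partial_{Ty}-\tfrac12\operatorname{tr}(T|_\Lambda)\quad(T\in\mathfrak m_0),\qquad \rho(T_v)=-a\partial_v-i\lambda^{-1}(\partial_vn)\quad(v\in\mathcal J).$$
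Define $\rho(\overline B)$ by (3.2). Commuting these first order operators gives
$$[\rho(\overline B),\rho(A)]=2a\partial_a-2\lambda\partial_\lambda=\rho(H-Z),\qquad [\rho(\overline B),\rho(T_v)]=0,$$
$$[\rho(H),\rho(\overline B)]=\rho(\overline B),\qquad [\rho(Z),\rho(\overline B)]=-3\rho(\overline B).$$
If $T\in\mathfrak m_0$ and $TA=0$, then $T$ annihilates $n$, so $\rho(T)$ commutes with $\rho(\overline B)$. Thus $\rho$ respects the brackets of $\overline B$ with $A$, $H$, $\mathfrak m_0$ and $\mathfrak m_-$.

Choose Chevalley generators $e_j,f_j$ of $\mathfrak g_{\mathbb C}$ with $e_0=\overline B$ and $f_0=A/2$, such that $e_j\in\mathfrak m_{\mathbb C}$ and $f_j\in(\mathfrak m_0\oplus\mathfrak m_-)_{\mathbb C}$ for $j\neq0$. We have verified all relations of Serre's presentation, except for the vanishing of
$$S_{jk}=\operatorname{ad}(\rho(e_j))^{1-a_{jk}}\rho(e_k)\qquad(j\neq k,\ 0\in\{j,k\}).$$
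The other relations imply that $S_{jk}$ commutes with every $\rho(f_l)$ [Hum72, §18.2]. So it commutes with $\rho(\overline{\mathfrak n})$ and lies in $\mathbb C[\lambda^{\pm1}]$. The weights occurring there are the integer multiples of the highest root. The weight of $S_{jk}$ is not one of them, because it takes the value $1$ or $2$ on $H$ and is not a root. Hence $S_{jk}=0$. ∎

**Proposition 3.2.** *The kernel $\mathcal I$ of $\rho$ in $U(\mathfrak g_{\mathbb C})$ is completely prime, and its associated variety is the closure of the minimal nilpotent orbit. Hence $\mathcal I$ is the Joseph ideal.*

*Proof.* The algebra $\mathcal A$ has no zero divisors, so $\mathcal I$ is completely prime. The center of $U(\mathfrak g_{\mathbb C})$ is mapped to scalars, so the associated variety is a union of nilpotent orbits. Its dimension is the Gelfand–Kirillov dimension of $U(\mathfrak g_{\mathbb C})/\mathcal I$. This is positive, and at most that of $\mathcal A$, which is $2N+2$. The minimal orbit has dimension $2N+2$, and every other non-zero nilpotent orbit has larger dimension. ∎

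## 4. $L^2$-models for minimal representations

We show that $\mathcal R$ and a Fourier transform $\mathcal F$ implement $\tau$ and $\sigma$, construct a domain preserved by both, and integrate $\rho$. Write $\mathcal C=C_c^\infty(\Omega)$ and
$$\mathcal M=\{f\in L^2(\Omega):\rho(u)f\in L^2(\Omega)\text{ for all }u\in U(\mathfrak g_{\mathbb C})\},$$
with derivatives taken in the sense of distributions on $\Omega$. Every element of $\mathcal A$ has the form $\lambda^{-k}\rho(u)$. By Sobolev's lemma, each $f\in\mathcal M$ is therefore a smooth function of $\lambda\in\mathbb R^\times$ with values in the Schwartz space $\mathcal S(\Lambda)$.

### 4.1. Two unitary operators

Define
$$\mathcal Ff(\lambda,y)=c_{\operatorname{sgn}\lambda}\,|\lambda|^{-N/2}\int_\Lambda e^{-i\omega(y,\sigma z)/\lambda}f(\lambda,z)\,dz,$$
where $|c_+|=|c_-|$ is chosen so that $\mathcal F$ is unitary. The ratio $c_-/c_+$ will be fixed in Section 4.3.

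**Lemma 4.1.** *Let $X\in\mathfrak g$.*

1. *We have $\mathcal F\mathcal M=\mathcal M$, and $\mathcal F\rho(X)=\rho(\sigma X)\mathcal F$ on $\mathcal M$.*
2. *We have $\mathcal R\rho(X)=\rho(\tau X)\mathcal R$ on smooth functions on $\{\lambda a\neq0\}$.*

*Proof.* (1) On $C^\infty(\mathbb R^\times,\mathcal S(\Lambda))$, the identity is elementary for $X\in\mathbb RH\oplus\overline{\mathfrak n}$. So conjugation by $\mathcal F$ preserves $\mathcal A$, and $X\mapsto\mathcal F\rho(\sigma^{-1}X)\mathcal F^{-1}$ extends (1.1). By uniqueness it equals $\rho$. Both claims follow.

(2) Put
$$Y=A-\overline B,\qquad R=\lambda^2+2a^2,\qquad \chi=\exp\Big(-\frac{2ia\,n(x)}{\lambda R}\Big).$$
The rotation field $\Xi=2a\partial_\lambda-\lambda\partial_a$ satisfies $\Xi R=0$ and $\Xi(a/\lambda)=-R/\lambda^2$. Hence $\rho(Y)=\chi\circ\Xi\circ\chi^{-1}$.

Let $f\in\mathcal C$ be supported in $\{\lambda>0>a\}$, and let $0\leq t\leq t_0=\pi/(2\sqrt2)$. Using the flow of $\Xi$, put $U(t)f=\chi\,e^{t\Xi}(\chi^{-1}f)$. This function is supported in $\{\lambda>0\}$, and
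$$\tfrac d{dt}U(t)f=\rho(Y)U(t)f,\qquad U(t_0)f=\mathcal Rf. \tag{4.1}$$
The second formula holds because $\chi(\lambda,a,x)/\chi(\sqrt2a,-\lambda/\sqrt2,x)=e^{-in(x)/(\lambda a)}$.

The derivative of $U(t)^{-1}\rho(e^{t\operatorname{ad}Y}X)U(t)f$ vanishes, so (2) holds for such $f$. Thus $\mathcal R\rho(X)\mathcal R^{-1}$ and $\rho(\tau X)$ agree on one quadrant. Both are differential operators with rational coefficients, so they agree everywhere. ∎

### 4.2. The domain

Put $\mathcal D=\mathcal M\cap\mathcal R\mathcal M$.

**Lemma 4.2.**

1. *The space $\mathcal D$ consists of the $f\in\mathcal M$ which satisfy $(*)$. It is stable under $\rho(\mathfrak g)$ and $\mathcal R^{\pm1}$, and it contains $\mathcal C$ and $\mathcal R\mathcal C$.*
2. *The operators $\rho(X)$, $X\in\mathfrak g$, are skew-symmetric on $\mathcal D$.*
3. *Let $\mathcal D'\subseteq\mathcal M$ be a $\rho(\mathfrak g)$-stable subspace containing $\mathcal R\mathcal C$ on which $\rho(\mathfrak g)$ is skew-symmetric. Then $\mathcal D'\subseteq\mathcal D$.*

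*Proof.* (1) Condition $(*)$ says that $\mathcal R^{-1}f$ is smooth on $\Omega$. If this holds and $f\in\mathcal M$, then $\rho(u)\mathcal R^{-1}f=\mathcal R^{-1}\rho(\tau u)f$ almost everywhere, so $\mathcal R^{-1}f\in\mathcal M$. This gives the description of $\mathcal D$, its stability under $\rho(\mathfrak g)$, and the inclusion $\mathcal C\subseteq\mathcal D$. The operator $\mathcal R^2$ is a constant times the substitution $(\lambda,a)\mapsto(-\lambda,-a)$, so it preserves $\mathcal M$. Hence $\mathcal R\mathcal D=\mathcal D$.

(2) The elements which act skew-symmetrically on $\mathcal D$ form a $\tau$-stable subalgebra. It contains $V$ and $\mathfrak m$, since their operators do not involve $\partial_\lambda$ and are skew-symmetric on $\mathcal S(\Lambda)$ for fixed $\lambda$. So it contains $\overline B=-\tau A$, and (2.1) applies.

(3) Let $u\mapsto u^*$ be the antilinear anti-automorphism of $U(\mathfrak g_{\mathbb C})$ with $X^*=-X$ on $\mathfrak g$. For $f\in\mathcal D'$ and $\phi\in\mathcal C$,
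$$\langle\mathcal R^{-1}f,\rho(u^*)\phi\rangle=\langle f,\rho(\tau u^*)\mathcal R\phi\rangle=\langle\mathcal R^{-1}\rho(\tau u)f,\phi\rangle.$$
So the distribution $\rho(u)\mathcal R^{-1}f$ lies in $L^2(\Omega)$ for every $u$. This means $\mathcal R^{-1}f\in\mathcal M$. ∎

### 4.3. The Fourier transform preserves the domain

We need stationary phase for both signs of $\lambda$. Let $\Phi_y(z)$ be a real phase, smooth in $(y,z)$. Let $g(\lambda,z)$ be smooth, with $z$-support in a sufficiently small neighbourhood of $z_0$. For $(\lambda,y)$ near $(0,y_0)$ consider
$$I(\lambda,y)=\int e^{-i\Phi_y(z)/\lambda}g(\lambda,z)\,dz.$$
If $z_0$ is not critical for $\Phi_{y_0}$, then $I$ and all its derivatives are $O(|\lambda|^\infty)$, by integration by parts. If $z_0$ is a non-degenerate critical point of signature $s$, and $z(y)$ is the nearby critical point of $\Phi_y$, then
$$I(\lambda,y)=|\lambda|^{N/2}\,e^{-\frac{i\pi}4s\operatorname{sgn}\lambda}\,e^{-i\Phi_y(z(y))/\lambda}\,G(\lambda,y), \tag{4.2}$$
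where $G$ is smooth *across* $\lambda=0$. Indeed, the Morse lemma with parameters reduces this to a phase $\frac12\langle Sz,z\rangle$. Parseval's formula then gives (4.2), with $G$ a constant multiple of $\int e^{i\lambda\langle S^{-1}\zeta,\zeta\rangle/2}\,\widehat g(\lambda,y,\zeta)\,d\zeta$.

**Proposition 4.3.** *If $c_-/c_+=\eta\,i^{-N}$, then $\mathcal F\mathcal D=\mathcal D$.*

*Proof.* We first show that $\mathcal F\mathcal R\mathcal C\subseteq\mathcal D$. Writing $z=bA+u$, an element of $\mathcal R\mathcal C$ has the form
$$f(\lambda,z)=\varepsilon(b\lambda)e^{-i\varphi(z)/\lambda}g(\lambda,z),\qquad g\in C_c^\infty(\mathbb R\times\{b\neq0\}).$$
With the phase of Lemma 2.2 we get
$$\mathcal Ff(\lambda,y)=c_{\operatorname{sgn}\lambda}|\lambda|^{-N/2}\int\varepsilon(b\lambda)\,e^{-i\Phi_y(z)/\lambda}g(\lambda,z)\,dz.$$
We know that $\mathcal Ff\in\mathcal M$, so it remains to check $(*)$ near a point $(0,y_0)$ with $a\neq0$. By a partition of unity we may assume that $g$ is supported near a point $z_0$. If $z_0$ is not critical, the function in $(*)$ extends smoothly by zero.

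If $z_0$ is critical, Lemma 2.2 and (4.2) give
$$\varepsilon(a\lambda)^{-1}e^{i\varphi(y)/\lambda}\mathcal Ff(\lambda,y)=\Big[c_{\operatorname{sgn}\lambda}\,e^{-\frac{i\pi}4s\operatorname{sgn}\lambda}\,\frac{\varepsilon(b\lambda)}{\varepsilon(a\lambda)}\Big]\,G(\lambda,y).$$
The bracket depends only on the sign of $\lambda$. Its value for $\lambda<0$, divided by its value for $\lambda>0$, is
$$\frac{c_-}{c_+}\,i^s\operatorname{sgn}(ab)^N=\frac{c_-}{c_+}\,i^N\operatorname{sgn}\det\Phi_{y_0}''(z_0)\,\operatorname{sgn}(ab)^N=\frac{c_-}{c_+}\,i^N\eta=1.$$
So $(*)$ holds, and $\mathcal F\mathcal R\mathcal C\subseteq\mathcal D$.

By Lemma 4.1(1), both spaces $\mathcal F^{\pm1}\mathcal D\subseteq\mathcal M$ are $\rho(\mathfrak g)$-stable, and $\rho(\mathfrak g)$ is skew-symmetric on them. We have shown that $\mathcal F^{-1}\mathcal D\supseteq\mathcal R\mathcal C$, so Lemma 4.2(3) gives $\mathcal F^{-1}\mathcal D\subseteq\mathcal D$. Then $\mathcal F\mathcal D\supseteq\mathcal D\supseteq\mathcal R\mathcal C$, and the same lemma gives $\mathcal F\mathcal D\subseteq\mathcal D$. ∎

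### 4.4. Integration

**Theorem 4.4.** *There is an irreducible unitary representation $\pi$ of $\widetilde G$ on $L^2(\Omega)$ whose space of smooth vectors is $\mathcal D$ and whose derived representation is $\rho$. Moreover, $\pi(w_1)=\mathcal R$.*

*Proof.* Call $X\in\mathfrak g$ *integrable* if there is a unitary one-parameter group $U_X$ which preserves $\mathcal D$ and satisfies, on $\mathcal D$,
$$\tfrac d{dt}U_X(t)=\rho(X)U_X(t),\qquad U_X(t)\rho(X')=\rho(e^{t\operatorname{ad}X}X')U_X(t)\quad(X'\in\mathfrak g).$$

*The integrable elements span $\mathfrak g$.* For $X\in\mathbb RF\oplus\Lambda^*$ we have $\rho(X)=i\ell$, where $\ell$ is an arbitrary real linear form in $(\lambda,y)$. Multiplication by $e^{it\ell}$ satisfies both identities and preserves $\mathcal M$ and $(*)$. So $X$ is integrable.

By Lemmas 4.1 and 4.2 and Proposition 4.3, the set of integrable elements is stable under $\sigma$ and $\tau$. It is also stable under $e^{t\operatorname{ad}X}$ for integrable $X$, so its span is a subalgebra. This subalgebra contains $\Lambda^*$, $\Lambda=\sigma\Lambda^*$, $\overline B=-\tau A$ and $\mathfrak m_+=\sigma\tau\mathcal J$. By (2.1) it is $\mathfrak g$.

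*The group representation.* Choose a basis $X_1,\dots,X_k$ of integrable elements. For $g=\exp(t_1X_1)\cdots\exp(t_kX_k)$ near $1$, put $\pi(g)=U_{X_1}(t_1)\cdots U_{X_k}(t_k)$. For $f\in\mathcal D$,
$$\partial_{t_j}\pi(g)f=\rho\big((\partial_{t_j}g)g^{-1}\big)\pi(g)f=\pi(g)\rho\big(g^{-1}\partial_{t_j}g\big)f,$$
and the last expression is continuous in $g$.

Let $g(t)$ be a short path starting at $1$, and let $g_1$ be near $1$. Then $\pi(g(t)g_1)f$ and $\pi(g(t))\pi(g_1)f$ are $\mathcal D$-valued solutions of $\dot v=\rho(\dot gg^{-1})v$ with the same initial value. By skew-symmetry their difference has constant norm, so they coincide. Thus $\pi$ is a strongly continuous local homomorphism, and it extends to $\widetilde G$. The vectors in $\mathcal D$ are smooth, and $d\pi=\rho$ on $\mathcal D$.

*Smooth vectors.* If $f$ is a smooth vector, pairing with $\mathcal C$ shows that $d\pi(u)f=\rho(u)f$ as distributions. So the smooth vectors lie in $\mathcal M$, and by Lemma 4.2(3) they lie in $\mathcal D$.

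*Irreducibility.* A bounded operator which commutes with $\pi$ commutes with all $e^{i\ell}$, so it is multiplication by a function $\kappa$. It preserves $\mathcal D\supseteq\mathcal C$, so $\kappa$ is smooth on $\Omega$. It commutes with $\rho(\Lambda)$ and $\rho(H)$, so $\kappa$ depends only on $\operatorname{sgn}\lambda$. Finally, it preserves $(*)$ on $\mathcal R\mathcal C$, so $\kappa$ is constant.

*The element $w_1$.* The operator $\pi(w_1)^{-1}\mathcal R$ preserves $\mathcal D$ and commutes with $\rho$, so it is a scalar. By (4.1) we have $\pi(w_1)f=\mathcal Rf$ for $f\in\mathcal C$ supported in $\{\lambda>0>a\}$. So the scalar is $1$. ∎

This proves Theorem B. By Harish-Chandra's theorems, the $K$-finite vectors form an irreducible $(\mathfrak g,K)$-module $\mathcal X\subseteq\mathcal D$, with the same annihilator as $\mathcal D$. Since $\mathcal D\supseteq\mathcal C$, this annihilator is $\mathcal I$. To finish the proof of Theorem A outside type $A$, it remains to find the lowest $K$-type.

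## 5. Lowest $K$-types

We read off all $K$-types from the Cayley transform of (3.1), and then compare the result with the functions in [Fra20].

### 5.1. The $K$-types

The Cayley transform for $(E,H,F)$ is an inner automorphism $\mathbf c$ of $\mathfrak g_{\mathbb C}$ which fixes $\mathfrak m$ pointwise and satisfies
$$h:=-\mathbf c(H)\in i\mathfrak k,\qquad e:=\mathbf c(F)\in\mathfrak p_{\mathbb C}.$$
The space $\mathbf c(V_{\mathbb C})$ is the $1$-eigenspace of $\operatorname{ad}h$. Split it as $\mathfrak k_1\oplus\mathfrak p_1$ under $\theta$. Both summands are abelian, since $\mathfrak k_{\mathbb C}\cap\mathbb Ce=0$. So they have bases $(Y_j)$ and $(P_j)$ with $[Y_j,P_k]=\delta_{jk}e$.

Let $\mathfrak t$ be a Cartan subalgebra of $(\mathfrak k\cap\mathfrak m)_{\mathbb C}$. Then $\mathbb Ch\oplus\mathfrak t$ is a Cartan subalgebra of $\mathfrak k_{\mathbb C}$. Choose positive roots which include those of $\mathfrak k_1$, and let $\delta$ be half the sum of the roots of $\mathfrak k_1$. The vector $e$ commutes with $\mathfrak k_1$ and $\mathfrak m$, so it is a highest weight vector of the irreducible $K$-module $\mathfrak p_{\mathbb C}$. Its weight $\psi$ vanishes on $\mathfrak t$.

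**Proposition 5.1.** *There is an integral weight $\mu\in\mathbb R\psi-\delta$ such that the highest weights of the $K$-types of $\mathcal X$ are exactly the dominant elements of $\mu+\mathbb Z\psi$. Each occurs once.*

*Proof.* *Step 1: a $(\mathfrak g,K)$-module which is killed by $\mathcal I$, and on which $e$ is locally nilpotent, is zero.* The space $\mathfrak p_{\mathbb C}$ has a basis of $K$-conjugates of $e$, and these all act locally nilpotently. By the Poincaré–Birkhoff–Witt theorem, every vector generates a finite-dimensional module. Such a module is zero, because $\mathcal I$ is maximal and has infinite codimension.

*Step 2: localization.* Since $\operatorname{ad}e$ is locally nilpotent, we can form the $\mathfrak g$-module $\mathcal X[e^{-1}]$, which is still killed by $\mathcal I$. Step 1, applied to the $e$-torsion of $\mathcal X$, shows that $\mathcal X\subseteq\mathcal X[e^{-1}]$. Let $\mathcal X'$ be the submodule of $\mathfrak k$-finite vectors in $\mathcal X[e^{-1}]$. It is a $(\mathfrak g,K)$-module, as $K$ is simply connected. Step 1, applied to $\mathcal X'/\mathcal X$, gives $\mathcal X'=\mathcal X$.

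*Step 3: highest weight vectors.* Let $v\in\mathcal X$ be a highest weight vector for $\mathfrak k$, of weight $\mu$. The ideal $\mathcal I$ is $\mathbf c$-stable, so we may apply $\mathbf c$ to (3.1). For $T\in\mathfrak t$ this gives
$$2eTv=\sum_j\big(Y_j[T,P_j]-P_j[T,Y_j]\big)v=\operatorname{tr}(\operatorname{ad}T|_{\mathfrak p_1})\,ev=-2\delta(T)\,ev.$$
Hence $\mu\in\mathbb R\psi-\delta$.

The algebra $(U(\mathfrak g_{\mathbb C})/\mathcal I)[F^{-1}]\simeq\mathcal A$ is generated by $F^{\pm1}$, $H$ and $V$. Applying $\mathbf c$, and using that $v$ generates $\mathcal X$, we obtain
$$\mathcal X[e^{-1}]=\mathbb C[P_1,\dots,P_N,e^{\pm1}]\,v,$$
where $Y_j$ acts as $e\,\partial/\partial P_j$. No non-zero polynomial kills $v$. Otherwise differentiation would give a linear relation between the non-zero vectors $e^kv$, which have distinct weights. So the $\mathfrak k_1$-invariants are $\mathbb C[e^{\pm1}]v$. The highest weight vectors in $\mathcal X[e^{-1}]$ are therefore the multiples of the $e^kv$, $k\in\mathbb Z$.

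*Step 4: every dominant weight occurs.* Suppose that $\nu=\mu+k\psi$ is dominant. Let $\gamma$ be a simple root of $\mathfrak k_{\mathbb C}$, let $Y_{-\gamma}$ be a root vector for $-\gamma$, and put $l=\langle\nu,\gamma^\vee\rangle+1$. Then $Y_{-\gamma}^le^kv$ is either zero or a highest weight vector of weight $\nu-l\gamma$. No simple root is proportional to $\psi$, as the table below shows, so it is zero by Step 3. Hence $e^kv$ is $\mathfrak k$-finite, and it lies in $\mathcal X$ by Step 2. ∎

The weight $\psi$ is the highest weight of $\mathfrak p_{\mathbb C}$, and the roots of $\mathfrak k_1$ are the positive roots not orthogonal to $\psi$. This gives the following table. In it, $\varpi$ is a fundamental weight, $\epsilon$ is the highest weight of a vector representation, weights of $\mathfrak{su}(2)$ are written as integers, and $k=0,1,2,\dots$

| $\mathfrak g$ | $\psi$ | $\delta$ | dominant integral points of $\mathbb R\psi-\delta$ |
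|---|---|---|---|
| $\mathfrak e_{6(6)},\mathfrak e_{7(7)},\mathfrak e_{8(8)}$ | $\varpi$ | $\frac N4\varpi$ | $k\varpi$ |
| $\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$ | $(1,\varpi)$ | $(1,\frac d3\varpi)$ | $(\frac d3-1+k,\,k\varpi)$ |
| $\mathfrak g_{2(2)}$ | $(1,3)$ | $(1,1)$ | $(k,\,3k+2)$ |
| $\mathfrak{so}(p,q)$ | $(\epsilon,\epsilon)$ | $(\frac{p-2}2\epsilon,\frac{q-2}2\epsilon)$ | $(k\epsilon,\,(k+\frac{p-q}2)\epsilon)$ |

In each row the last column is a single progression with step $\psi$. By Proposition 5.1 it lists the $K$-types of $\mathcal X$. The lowest one, at $k=0$, is the representation $W$ of Section 1. It generates $\mathcal X$ by irreducibility. This proves Theorem A outside type $A$.

### 5.2. Matching the lowest $K$-type with the literature

**Proposition 5.2.** *Let $W'\subseteq L^2(\Omega)$ be a finite-dimensional $\rho(\mathfrak k)$-stable space of smooth functions satisfying $(*)$. Then $W'\subseteq\mathcal X$. In particular, $W'\simeq W$ implies $W'=W$.*

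*Proof.* By induction on the height of restricted roots, $\mathfrak k$ is generated by $\mathfrak k\cap\mathfrak m$ and $A-\overline B$. So it suffices to show, for each of these elements $Y$, that the generator of $\pi(\exp tY)$ is defined on $W'$ and equals $\rho(Y)$ there. Then $W'$ is $K$-stable.

Let $Y\in\mathfrak k\cap\mathfrak m$. The elements of $\mathcal D$ with compact $\lambda$-support in $\mathbb R^\times$ form a dense subspace. It is invariant under $\pi(\exp tY)$ because $[Y,F]=0$, so it is a core for the generator. Its elements $\phi$ are Schwartz functions, so $\langle f,\rho(Y)\phi\rangle=-\langle\rho(Y)f,\phi\rangle$ for $f\in W'$. This proves the claim for $Y$.

Let $Y=A-\overline B$. Multiply $f\in W'$ by cutoff functions of $(R,x)$ which have compact support in $\{R>0\}$ and increase to $1$. The cutoffs commute with $\rho(Y)$, and the products lie in $\mathcal C+\mathcal R\mathcal C\subseteq\mathcal D$. The claim follows because the generator is closed. ∎

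Outside type $A$, the space $W$ of [Fra20] is a $\mathfrak k$-module of explicit square-integrable functions built from $K$-Bessel functions. Each of them is the product of $\chi$, a smooth function on $\{R>0\}$ and, for odd $N$, the factor
$$\zeta=\big(|\lambda|-i\sqrt2\operatorname{sgn}(\lambda)a\big)^{1/2}.$$
Both $\chi e^{i\varphi/\lambda}=e^{i\lambda n(x)/(aR)}$ and, for odd $N$, $\zeta/\varepsilon(a\lambda)$ are smooth on $\{a\neq0\}$. So these functions satisfy $(*)$, and they span our $W$.

## 6. The case $\mathfrak g=\mathfrak{sl}(m,\mathbb R)$

In type $A$ the representations are classical and can be treated directly. Let $\mathrm{SL}(m,\mathbb R)$ act on the functions on $\mathbb R^m\setminus\{0\}$ which are positively homogeneous of degree $-\frac m2-r$. Restrict them to an affine hyperplane $\mathbb R^{m-1}$ and take the Fourier transform. In the dual variable $\xi=(\lambda,y)$, with Euler operator $\mathbb E$, the Lie algebra acts by the span of
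$$i\xi_j,\qquad \xi_j\partial_k+\big(\tfrac12-\tfrac rm\big)\delta_{jk},\qquad i\big(\mathbb E+\tfrac m2-r\big)\partial_j.$$
This is the extension $\rho_r$ of (1.1), denoted $d\pi_{\min,r}$ in [Fra20]. The first assertion of Proposition 3.2 holds for it, with the same proof.

### 6.1. The principal series

Let $r\in i\mathbb R$. The even and the odd homogeneous functions give two unitary representations on $L^2(\mathbb R^{m-1})=L^2(\Omega)$. Their smooth vectors include the Schwartz functions, so their annihilator is $\ker\rho_r$. An intertwining operator is multiplication by a $\mathrm{GL}^+(m-1,\mathbb R)$-invariant function of $\xi$, which is constant. So both representations are irreducible.

Their $K$-types are the spherical harmonics of even, respectively odd, degree. The lowest ones are $\mathbb C$ and $\mathbb C^m$. With $s=\frac m4+\frac r2$, they are spanned by the Fourier transforms of
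$$(1+|u|^2)^{-s},\qquad\text{respectively}\qquad (1+|u|^2)^{-s-\frac12}\ \text{ and }\ u_j(1+|u|^2)^{-s-\frac12}.$$
These transforms are the $K$-Bessel functions listed in [Fra20].

### 6.2. Torasso's representation

Let $m=3$ and $r=0$. The remaining representation is due to Torasso [Tor83], and we include a short proof.

Write $\xi_1+i\xi_2=te^{i\vartheta}$. On $\Omega$, let $e^{-i\vartheta/2}$ denote the principal square root of $\operatorname{sgn}(\xi_1)e^{-i\vartheta}$. Define $e^{ik\vartheta}$ for $k\in\frac12+\mathbb Z$ by multiplying it by integer powers of $e^{i\vartheta}$, and put
$$[g,k]=t^{-1/2}g(t)e^{ik\vartheta}.$$
The algebra $\mathfrak k_{\mathbb C}$ acts by $\partial_\vartheta$ and $L_\pm=(\partial_1\pm i\partial_2)(\mathbb E+\frac12)-(\xi_1\pm i\xi_2)$. In polar coordinates,
$$L_\pm[g,k]=\big[tg''+(\tfrac12\mp k)g'-tg,\ k\pm1\big],$$
$$(\xi_1\pm i\xi_2)(\partial_1\pm i\partial_2)[g,k]=\big[tg'-(\tfrac12\pm k)g,\ k\pm2\big].$$
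By the first formula, the functions $[e^{-t},\pm\frac12]$ span a $\mathfrak k$-module $W\simeq\mathbb C^2$. It is the one used in [Fra20].

Let $\mathfrak q$ be the parabolic subalgebra which acts by operators of order at most one. Since $\mathfrak g=\mathfrak q+\mathfrak k$, we have $\overline W=\rho(U(\mathfrak q_{\mathbb C}))W$. By the second formula, each element of $\overline W$ is a finite sum of terms $[g,k]$ with
$$g\in\mathbb C[t]e^{-t},\qquad g(0)=0\ \text{ unless }\ |k|\in\{\tfrac12,\tfrac52,\tfrac92,\dots\}. \tag{6.1}$$
In particular $\overline W\subseteq L^2$. For $f_1,f_2\in\overline W$, the product $f_1\overline{f_2}$ is smooth on $\mathbb R^2\setminus\{0\}$ and is $O(1/t)$. So $\mathfrak q$ acts skew-symmetrically, by the divergence theorem. For $\mathfrak k$, integration by parts gives
$$\langle L_+[g_1,k],[g_2,k+1]\rangle-\langle[g_1,k],L_-[g_2,k+1]\rangle=2\pi\big(k+\tfrac12\big)g_1(0)\overline{g_2(0)},$$
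which vanishes by (6.1). Thus all of $\mathfrak g$ acts skew-symmetrically on $\overline W$.

Nelson's theorem [Nel59] states that a skew-symmetric representation integrates if its Laplacian $\sum_j\rho(X_j)^2$, for some basis $(X_j)$ of $\mathfrak g$, is essentially self-adjoint. Here the Casimir element of $\mathfrak g$ is a scalar. For an orthonormal basis adapted to $\mathfrak k\oplus\mathfrak p$, the Laplacian is therefore an affine function of the Casimir element of $\mathfrak k$, and so it is diagonalizable on $\overline W$. We obtain a unitary representation of $\widetilde G$ on the closure of $\overline W$. This closure is stable under all $e^{i\ell}$ and contains a function without zeros, so it is $L^2(\Omega)$.

The module $\overline W$ is finitely generated and has an infinitesimal character. So it is admissible, and hence it contains all $K$-finite vectors. An intertwining operator is multiplication by a function $\kappa$ with $\kappa\overline W\subseteq\overline W$. Then $\kappa$ is smooth on $\mathbb R^2\setminus\{0\}$ and is killed by all linear vector fields, so it is constant. This proves irreducibility.

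All weights $k$ are half-integers, so $W$ is the lowest $K$-type. Finally, a differential operator which kills $\mathbb C[\xi]\,W$ is zero, so the annihilator is $\ker\rho_0$. This completes the proof of Theorem A. ∎
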